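# All-Pairs Mincut Sensitivity Oracles for Weighted Edge Failures in Near-Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A Gomory-Hu tree stores the mincut values of all vertex pairs of an undirected weighted graph in $O(n)$ space. Recent sensitivity oracles keep this bound when an edge gains or loses one *unit* of capacity. They rely on the structure of minimum cuts, which does not determine what happens when a *weighted* edge fails.

We give an all-pairs oracle for weighted failures. It occupies $n\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ space. Given $s,t$ and an edge that loses $\Delta$ units of capacity, it reports the new $s,t$-mincut value within $\pm\varepsilon\Delta$ in $\mathrm{poly}(\varepsilon^{-1}\log n)$ time. The error depends only on the change, however large the mincut is. In particular, all decreases by at most $D$ are answered exactly in $n\cdot\mathrm{poly}(D\log n)$ space. Polynomial dependence on $1/\varepsilon$ and on $D$ is necessary. The proof rests on new structural results for the near-minimum cuts of all pairs.

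## 1 Introduction

Let $G=(V,E,w)$ be a connected undirected graph on $n$ vertices, with positive integer weights bounded by a polynomial in $n$. Write $\lambda(s,t)$ for the $s,t$-mincut value. Gomory and Hu [GH61] showed that one tree encodes all these values. The question of how they respond when an edge loses capacity goes back to Elmaghraby [Elm64]. We study its data structure version.

**Definition 1.1.** A *failure query* consists of distinct $s,t\in V$, an edge $e\in E$, and an integer $1\le\Delta\le w(e)$. Its answer is the $s,t$-mincut value after $w(e)$ is decreased by $\Delta$.

Taking $\Delta=w(e)$ deletes the edge. The promise that $e\in E$ and $\Delta\le w(e)$ is standard, and subquadratic space is impossible without it [BB24, Bha24].

For one fixed pair or Steiner set, $O(n)$ space suffices [BB24, Bha24]. For all pairs, compact failure oracles are known only for $\Delta=1$. Baswana and Pandey [BP22] used $O(n^2)$ space. Bhanja, Kenneth-Mordoch and Petruschka [BKP26] stored all nearest mincuts in $O(n)$ space, which handles insertions. They asked for a failure oracle and for sublinear query time. Bhanja, Parter and Petruschka then extended their single-source oracle [BPP26a] to unit failures for all pairs, with $O(n)$ space and $O(n)$ query time [BPP26b].

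A unit failure matters only when the edge lies in a mincut. A decrease by $\Delta$ can make any cut of capacity below $\lambda(s,t)+\Delta$ optimal. The connectivity carcass [DV00], on which these all-pairs oracles are built, does not represent such cuts. A cut sparsifier [BK96] does, but its error grows with $\lambda(s,t)$ and can hide the failure completely.

**A near-linear space oracle for weighted failures.** Our main result makes the error proportional to the change alone.

**Theorem 1.2.** For every $\varepsilon\in(0,1)$ there is a data structure of $n\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ words that answers every failure query with additive error at most $\varepsilon\Delta$, in $\mathrm{poly}(\varepsilon^{-1}\log n)$ worst-case time. It can be built in expected polynomial time.

Setting $\varepsilon=1/(3D)$ and rounding gives exact answers.

**Corollary 1.3.** All failure queries with $\Delta\le D$ can be answered exactly in $n\cdot\mathrm{poly}(D\log n)$ space and $\mathrm{poly}(D\log n)$ time.

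To our knowledge, no $o(n^2)$ space bound was known for general graphs even when $D=2$. For $D=1$, the structure of [BPP26b] is smaller by polylogarithmic factors and also reports a cut. Ours reports values only. Table 1 compares the bounds.

| Result | Scope | Decrease | Error | Space | Query |
|---|---|---|---|---|---|
| [BB24, Bha24] | One pair or Steiner set | Any | 0 | $O(n)$ | $O(1)$ |
| [BP22] | All pairs | 1 | 0 | $O(n^2)$ | $O(1)$ |
| [BPP26b] | All pairs | 1 | 0 | $O(n)$ | $O(n)$ |
| Sparsifier [BK96] | All pairs | Any | $\varepsilon(\lambda+\Delta)$ | $O(\varepsilon^{-2}n\log n)$ | Maxflow |
| **This work** | **All pairs** | **Any** | $\varepsilon\Delta$ | $n\,\mathrm{poly}(\varepsilon^{-1}\log n)$ | $\mathrm{poly}(\varepsilon^{-1}\log n)$ |
| **This work** | **All pairs** | $\le D$ | **0** | $n\,\mathrm{poly}(D\log n)$ | $\mathrm{poly}(D\log n)$ |

*Table 1: Oracles for decreasing the capacity of one edge.*

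**A lower bound.** The error in Theorem 1.2 cannot be removed, and the polynomial form of the tradeoff is necessary.

**Theorem 1.4.** For $1/n\le\varepsilon\le1/10$, any oracle with error $\varepsilon\Delta$ needs $\Omega(n/\varepsilon)$ bits. For $4\le D\le n$, any exact oracle for $\Delta\le D$ needs $\Omega(nD)$ bits.

**Two applications.** The *tolerance* of $e$ for $s,t$ is the largest decrease of $w(e)$ that leaves $\lambda(s,t)$ unchanged.

**Theorem 1.5.** Within the space bound of Theorem 1.2, the following queries are also supported.

1. Given $e,\Delta$, report in $n\cdot\mathrm{poly}(\varepsilon^{-1}\log n)$ time a tree whose path minima give all new mincut values within $\pm\varepsilon\Delta$.
2. Given $s,t,e,w(e)$, report in $\mathrm{poly}(\varepsilon^{-1}\log n)$ time the tolerance within a factor $1\pm\varepsilon$.

## 2 Preliminaries

Let $w(A,B)$ be the total weight between disjoint sets $A,B$, and let $c(A)=w(A,V\setminus A)$. A set *cuts* an edge if it separates the endpoints. We put $\lambda(v,v)=\infty$. Since $\lambda(s,t)\ge\min\{\lambda(s,u),\lambda(u,t)\}$, the relation $\lambda(s,t)\ge\tau$ is an equivalence for every $\tau$. We use submodularity of $c$ and the identity

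$$c(A)+c(B)=c(A\setminus B)+c(B\setminus A)+2w\big(A\cap B,\,V\setminus(A\cup B)\big).\tag{1}$$

**Lemma 2.1 (Four component lemma [Lov79, Problem 6.48]).** For all $A,B,C\subseteq V$,
$$c(A)+c(B)+c(C)\ge c(A\setminus(B\cup C))+c(B\setminus(A\cup C))+c(C\setminus(A\cup B))+c(A\cap B\cap C).$$

The next two lemmas are proved in Appendix A.

**Lemma 2.2.**

(a) If $Y\ni d$ is a $d,a$-mincut and $a\notin X$, then $c(X\cap Y)\le c(X)$.

(b) If $X$ separates $s,t$ and also $p,p'$, and $c(X)\le\lambda(s,t)+b$, then $\lambda(s,p)\ge\lambda(p,p')-b$.

**Lemma 2.3 (Comparison).** Let $f$ be submodular, $\varphi$ modular and nonincreasing, and $\psi$ modular and nondecreasing. For a set family $\mathcal A$ put $m_{\mathcal A}(g)=\min_{\mathcal A}(f+g)-\min_{\mathcal A}f$. Suppose that $X\cap Y\in\mathcal A$ and $X\cup Y\in\mathcal B$ whenever $X$ minimizes one of $f,f+\varphi,f+\psi,f+\varphi+\psi$ on $\mathcal A$ and $Y$ minimizes one of them on $\mathcal B$. Then $m_{\mathcal B}(\varphi)\le m_{\mathcal A}(\varphi)$, $m_{\mathcal A}(\psi)\le m_{\mathcal B}(\psi)$, and
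$$m_{\mathcal B}(\varphi)-m_{\mathcal A}(\varphi)\le m_{\mathcal B}(\varphi+\psi)-m_{\mathcal A}(\varphi+\psi)\le m_{\mathcal B}(\psi)-m_{\mathcal A}(\psi).$$

### Classical Tools

**Theorem 2.4 (Splitting off [Mad78]).** For a graph with rational weights and $T\subseteq V$, there is a weighted graph on $T$ with the same mincut values between vertices of $T$, whose cut function satisfies $c'(X\cap T)\le c(X)$ for all $X$.

To obtain this form, scale the weights to even integers and split off every vertex outside $T$.

**Theorem 2.5 (Hierarchical decomposition [Räc02, HHR03]).** One can compute in polynomial time a laminar family of *clusters*, including $V$, such that each vertex lies in $O(\log n)$ clusters. Every $X\subseteq V$ is a symmetric difference of clusters of total capacity at most $q\,c(X)$, where $1\le q=\mathrm{polylog}\,n$.

Here the clusters for $X$ are the edges of a minimum cut of the decomposition tree between $X$ and $V\setminus X$, together with $V$ if needed. For each cluster $W$ we fix a Gomory-Hu tree $T_W$ of $G[W]$.

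We also use three combinatorial facts.

- A digraph with independence number $r$ can be partitioned into at most $r$ directed paths [GM60].
- A graph with $r$ vertices and at most $rb$ edges has an independent set of size at least $r/(2b+1)$ (Turán).
- The Ramsey numbers $R(3,3)$ and $R(3,3,3)$ are $6$ and $17$.

### Fixing the Decrease

Until Section 7 we fix $\Delta=k$ and a rational precision $0<\delta\le k$. *Few* means at most $((k/\delta)\log n)^{O(1)}$, and $\tilde O$ hides such factors. An edge $e$ is *active* if $w(e)\ge k$. Decreasing it by $k$ gives the graph $G_e$, with cut function $c_e$ and mincut values $\lambda_e$. Fix a sufficiently large $J=\Theta(\log n)$ and put
$$K_0=25Jk,\qquad K_1=4qK_0,\qquad K_2=3qK_1.$$
The equivalence classes of $\lambda(s,t)\ge K_0$ are called *blocks*.

Let $e=xy$. If $\lambda_e(s,t)<\lambda(s,t)$, every $s,t$-mincut of $G_e$ cuts $e$. In a Gomory-Hu tree of $G_e$, the cuts with this property come from the $x$–$y$ path, so their sides containing $x$ are **nested**. This classical observation gives the following lemma.

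**Lemma 2.6.** For every active $e=xy$, vertex $v$ and $\tau>0$, there are disjoint sets $Y^x,Y^y$ avoiding $v$ with these properties.

- Each $Y^z$ is empty, or contains $z$, cuts $e$ and has $c_e(Y^z)<\tau$.
- Their union contains every $u$ with $\lambda_e(v,u)<\min\{\tau,\lambda(v,u)\}$.

*Proof.* For each edge of weight below $\tau$ on the $x$–$y$ path, take its side avoiding $v$. Choose the largest such side containing $x$ and the largest containing $y$. ∎

## 3 Technical Overview

For a fixed pair $s,t$, the cheapest $s,t$-cut that also separates $x,y$ is a max-min function of $x,y$, so one tree stores it [CH91, AFLR19]. The task is to share these trees among all pairs. A cycle shows why this is delicate: every edge affects every pair, and $\Theta(n^2)$ different cuts are needed.

**Reducing the pairs.** We give each vertex few *hubs*, chosen independently of the failing edge. After any failure, $s$ and $t$ are almost as well connected to some common hub as to each other. This leaves $\tilde O(n)$ pairs. The random order and its backward analysis follow Cohen's least-element lists [Coh97]. The new point is that one short list serves all failures.

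**Inside a block.** We assign each near-minimum cut to a *pivot* vertex inside it, so that the cuts through any vertex use few pivots. The pairs served by one pivot then fall into few chains. Along a chain, the cost of forcing a vertex to either side is monotone, so each vertex has only $O(k/\delta)$ distinguishable states. The chains come from the four component lemma, as do the 3-star lemmas of [DV00, Bha25] and the chain maximizers of [BKP26].

**Across blocks.** Only $\tilde O(n)$ active edges can affect pairs outside their own block, so each can afford a short private record. Such an edge may still affect many blocks. Apart from few exceptions, each affected pair lies in one of few clusters $W$. There its new value follows from its value in $G[W]$ and one of few stored constants.

**Organization of the paper.** Sections 4–6 carry out these three steps. Section 7 assembles the oracle, Section 8 proves the lower bound, and Section 9 lists open problems.

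## 4 Hubs That Serve Every Failure

Order $V$ uniformly at random. A *leader* of $s$ in a graph is the first vertex of $\{v:\lambda(s,v)\ge\tau\}$ for some $\tau$, with $\lambda$ taken in that graph.

**Definition 4.1.** A vertex $u\ne v$ is a *hub* of $v$ if some active $e$ satisfies $\lambda_e(v,u)\ge\delta$ and $\lambda_e(v,u)\ge\lambda_e(v,u')+\delta$ for all $u'$ preceding $u$. Then $\{u,v\}$ is a *hub pair* with hub $u$.

Let $\mathcal K$ consist of the clusters, the sides of the edges of all trees $T_W$, and one $(A,B)$-mincut for all disjoint nonempty $A,B$ with $|A|+|B|\le5$. This family has polynomial size and does not depend on the order.

**Theorem 4.2.** With high probability the following hold.

1. Every vertex has at most $J$ leaders in $G$ and in each $G_e$.
2. Every vertex has few hubs.
3. For every $X\in\mathcal K$, the hub pairs $\{u,v\}$ separated by $X$ with $\lambda(u,v)\ge c(X)-K_2$ have few distinct hubs.
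4. If $e$ is active and $\lambda_e(s,t)\ge J\delta$, there is a vertex $u$ such that, for both $v\in\{s,t\}$, $u$ is $v$ or a hub of $v$, and $\lambda_e(v,u)\ge\lambda_e(s,t)-J\delta$.

The main step is a packing bound.

**Lemma 4.3.** Let $0<\eta\le k\le K$, let $\theta$ be rational, and put $\tau=\theta-\eta$. Let $h_1,\dots,h_r$ be distinct vertices. Suppose vertices $v_a\notin\{h_1,\dots,h_r\}$ and active edges $e_a$ satisfy
$$\lambda_{e_a}(v_a,h_a)\ge\theta,\qquad \lambda_{e_a}(v_a,h_b)<\tau\quad(b\ne a).$$
Assume that either (i) all $v_a$ equal one vertex $v$, or (ii) a set $X$ with $c(X)\le\theta+2K$ separates $v_a$ from $h_a$ for all $a$. Then $r=O((K/\eta)^2)$.

*Proof.* We may assume $r$ is large, so $\tau>0$. Under the relation $\lambda\ge\tau$ of $G$, some $\sqrt r$ of the $h_a$ are pairwise inequivalent or all equivalent. It therefore suffices to prove $r=O(K/\eta)$ in these two cases.

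*Case 1: pairwise inequivalent.* This can occur only under (ii). Delete $r-1$ edges of weight below $\tau$ from a Gomory-Hu tree of $G$ so that the $h_a$ lie in different parts $Z_a$. Then $v_a\in Z_a$, so $Z_a\cap X$ and $Z_a\setminus X$ both have capacity at least $\theta$. If $Z_a$ has degree $d$ in the tree of parts, then $c(Z_a)<d\tau$. Hence
$$w(Z_a\cap X,\,Z_a\setminus X)\ge\theta-d\tau/2.$$
Two leaves together contribute at least $\theta$ to $c(X)$. At least $r/2-2$ other parts have degree at most two, and each contributes at least $\eta$. Thus $(r/2-2)\eta\le2K$.

*Case 2: all equivalent.* Under (i) put $X=\{v\}$. Under (ii), after discarding at most half the indices and possibly complementing $X$, we may assume that $X$ contains every $v_a$ and no $h_a$.

Apply Lemma 2.6 to $e_a,v_a,\tau$. Since $\lambda(v_a,h_b)\ge\tau$, its two sets cover all $h_b$ with $b\ne a$. They avoid $h_a$. Let $Z_a$ be the complement of their union.

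If $k>\theta$, lower the weight of each distinct edge $e_a$ by $k-\theta$. These edges keep weight at least $\theta$, so each pair $v_a,h_a$ keeps mincut value at least $\theta$. In the resulting graph $Z_a$ has capacity at most $2\theta-\eta$. Indeed, if both sets are nonempty, then $e_a$ joins them and the capacity is below $2\tau$. Otherwise it is below $\tau+\min\{k,\theta\}$.

Apply Theorem 2.4 to this graph, with all $v_a$ and $h_a$ as terminals. Write $c',w'$ for the result and restrict all sets to the terminals. Now $Z_a=\{h_a\}\cup(Z_a\cap X)$, and both parts have capacity at least $\theta$. Therefore
$$w'(h_a,X)\ge\eta/2.\tag{2}$$

For $b\ne a$, let $Y$ be the one of the two sets for $a$ that contains $h_b$, and put $P_{ab}=Y\setminus X$. Then $c'(P_{ab})\le\theta+3K$. Under (i) this holds since $P_{ab}=Y$ and $c'(Y)\le\tau+k$. Under (ii) it follows from (1), since $X\setminus Y$ separates $v_a$ from $h_a$.

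The set $P_{ab}\setminus P_{ba}$ separates $h_b$ from $v_b$, and $P_{ba}\setminus P_{ab}$ separates $h_a$ from $v_a$. So (1) gives $w'(P_{ab}\cap P_{ba},X)\le3K$. By (2),
$$|P_{ab}\cap P_{ba}|\le6K/\eta.\tag{3}$$

Call $a$ *pure* in a triple $\{a,b,d\}$ if $h_d\in P_{ab}$. Each $a$ divides the other indices into two groups, so it is pure in at least $(r-1)(r-3)/4$ triples. The number of triples with at least two pure indices is therefore at least
$$\tfrac12\left(\tfrac{r(r-1)(r-3)}4-\tbinom r3\right)=\tfrac{r(r-1)(r-5)}{24}.$$
By (3) it is at most $\binom r2\cdot6K/\eta$. Hence $r\le5+72K/\eta$. ∎

*Proof of Theorem 4.2.* Reveal the order backwards. Given the set $R$ of the first $i$ vertices, the $i$-th vertex is uniform in $R$. Suppose that for every $R$ at most $b$ choices of this vertex would be counted. Then the total count is dominated by a sum of independent Bernoulli variables with means $\min\{1,b/i\}$. It is $O(b\log n)$ with high probability, and a union bound covers polynomially many counts.

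For item 1, a leader is strictly better connected to $s$ than all earlier vertices, so $b=1$.

For items 2 and 3, let $h_a$ be the choices that would be counted, with witnesses $v_a,e_a$. In item 2 the values $\lambda_{e_a}(v,h_a)$ lie in $[\Lambda-k,\Lambda]$, where $\Lambda=\max_{h\in R}\lambda(v,h)$. In item 3 the values $\lambda_{e_a}(v_a,h_a)$ lie in $[c(X)-2K_2,c(X)]$. Divide the range into intervals $[\theta,\theta+\delta/2)$. Lemma 4.3, with $\eta=\delta/2$ and $K=K_2$, shows that each interval holds few choices.

For item 4, consider the classes of $s$ in $G_e$ at thresholds $\lambda_e(s,t)-j\delta$ for $0\le j\le J$. All contain $t$. By item 1, two consecutive classes have the same first vertex $u$. This vertex has the required properties. ∎

We now fix an order satisfying Theorem 4.2.

## 5 Near-Minimum Cuts Inside a Block

**Theorem 5.1.** Let $H$ be a block and $E_H$ a set of active edges. There is a structure of size $\tilde O(|H|+|E_H|)$ for the following queries. Given a hub pair $\{s,t\}\subseteq H$ and an active edge $e$ that belongs to $E_H$ or has both endpoints in $H$, it reports $\lambda_e(s,t)$ within $O(\delta\log n)$ in $\tilde O(1)$ time.

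Fix a root $\rho\in H$. An *anchor* $\alpha$ consists of distinct $s_\alpha,t_\alpha\in H$, a set $A_\alpha\ni s_\alpha$ of *inner pins*, and a set $B_\alpha\ni t_\alpha$ of *outer pins*. Put $\lambda_\alpha=\lambda(s_\alpha,t_\alpha)$. We require $\lambda(s_\alpha,p)\ge\lambda_\alpha-Jk$ for every pin $p$. An ordered pair is an anchor with no further pins.

A set $X$ is *$b$-tight* for $\alpha$ if it contains $A_\alpha$, avoids $B_\alpha\cup\{\rho\}$, and has $c(X)\le\lambda_\alpha+b$. For $h\in H\setminus\{\rho\}$, let $\mathcal X_\alpha(h)$ be the family of $3k$-tight sets for $\alpha$ that contain $h$.

**Lemma 5.2.** Take three anchors $\alpha_a$ with one inner pin $p_a$ each. For some $a\ne b$, the pin $p_a$ lies in every member of $\mathcal X_{\alpha_b}(h)$. For three outer pins, some $p_a$ lies in no member of $\mathcal X_{\alpha_b}(h)$ for some $b\ne a$.

*Proof.* Suppose the first claim fails. For each $b$, intersect two members of $\mathcal X_{\alpha_b}(h)$ to get a set $X_b$ that misses the other two pins. By submodularity, $c(X_b)\le\lambda_{\alpha_b}+6k$. The part of $X_b$ outside the other two sets separates $p_b$ from $t_{\alpha_b}$, so its capacity is at least $\lambda_{\alpha_b}-Jk$. Lemma 2.1 gives $c(X_1\cap X_2\cap X_3)\le3(J+6)k<K_0$. But this set separates $h$ from $\rho$, a contradiction. The second claim follows by taking complements. ∎

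### 5.1 Pivots

Call a set *tight* if it is $k$-tight for some ordered pair in $H$. Given an order on $H\setminus\{\rho\}$, the *pivot* of a tight set is its first vertex from $H$. This order is separate from that of Section 4.

**Lemma 5.3.** There is an order under which each of the following families has $O(\log^2n)$ distinct pivots.

1. For $x\in H$, the tight sets containing $x$.
2. For an active edge $e$, the sets $X$ that cut $e$ and are $k$-tight for a pair $\alpha$ with $c(X)<\lambda_\alpha+k$.

*Proof.* Given $C,C'\subseteq H\setminus\{\rho\}$, say that a pair $\alpha$ *reaches* $h\in C$ if some member of $\mathcal X_\alpha(h)$ avoids $C'$. We first show that for a suitable $\ell=O(\log n)$, every $C$ has a set $C'$ with $|C'|\le|C|/2$ such that each pair reaches fewer than $\ell$ vertices.

Start with $C'=\emptyset$. Call a pair *popular* while it reaches at least $\ell$ vertices, and let $N(h)$ be the set of popular pairs reaching $h$. For $\alpha,\beta\in N(h)$, say that $\alpha$ *stops* $\beta$ if $s_\alpha$ lies in every member of $\mathcal X_\beta(h)$. Adding $s_\alpha$ to $C'$ then removes $\beta$ from $N(h)$. Every pair stops itself.

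Call $\alpha$ *strong* for $h$ if it stops at least $|N(h)|/10$ pairs. By Lemma 5.2, among any three pairs in $N(h)$ one stops another. Turán's bound, applied to the pairs that are not strong, shows that at most $2|N(h)|/5$ are not strong. So while popular pairs exist, some pair $\alpha$ is strong for at least $\ell/2$ vertices. Add $s_\alpha$ to $C'$ and repeat. Each $N(h)$ can lose a tenth of its members only $O(\log n)$ times. Hence $|C'|\le|C|\cdot O(\log n)/\ell\le|C|/2$.

Iterate from $C_0=H\setminus\{\rho\}$, with $C_{i+1}=C_i'$. The *generation* of a vertex is the largest $i$ for which it lies in $C_i$. Order the vertices by decreasing generation. A tight set whose pivot has generation $i$ avoids $C_{i+1}$. It remains to bound the number of pivots of one generation by $O(\ell)$.

Take sets $X_1,\dots,X_r$ from the family with distinct pivots of generation $i$. Let $X_a$ be $k$-tight for $(s_a,t_a)$, and put $\lambda_a=\lambda(s_a,t_a)$. In item 2 we may assume, losing a factor two, that all the sets contain the same endpoint of $e$. Call $\{a,b\}$

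- *private* if $s_a\notin X_b$ and $s_b\notin X_a$;
- *mutual* if $t_a\in X_b$ and $t_b\in X_a$;
- *good* if it is neither.

For a good pair, $X_a\cup X_b$ is $3k$-tight for $(s_a,t_a)$ or for $(s_b,t_b)$. To see this, assume $s_a\in X_b$. Then $c(X_a\cap X_b)\ge\lambda_a$, so $c(X_a\cup X_b)\le\lambda_b+2k$. If $t_b\notin X_a$, we are done. Otherwise $t_a\notin X_b$. If now $s_b\in X_a$, the symmetric argument applies. If not, $X_a$ separates $s_b$ from $t_b$, so $\lambda_b\le\lambda_a+k$ and the union is $3k$-tight for $(s_a,t_a)$.

Thus in a good pair one of the two ordered pairs reaches the other's pivot, and there are at most $r\ell$ good pairs. By Turán's bound it suffices to find a good pair among any six indices.

In item 1, three pairwise private indices would give $c(X_a\cap X_b\cap X_d)\le3k$ by Lemma 2.1. This is impossible because the intersection separates $x$ from $\rho$. Taking complements excludes three pairwise mutual indices. Now use $R(3,3)=6$.

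In item 2, a private or mutual pair would give $c(X_a)+c(X_b)\ge\lambda_a+\lambda_b+2w(e)$ by (1). Since $w(e)\ge k$, every pair is good. ∎

### 5.2 Few Chains per Pivot

Let $(s,t)$ be a hub pair in $H$, in either orientation. By Theorem 4.2(1), there is $j<J$ such that the classes of $s$ in $G$ at thresholds
$$\lambda(s,t)-jk\quad\text{and}\quad\lambda(s,t)-(j+1)k\tag{4}$$
have the same first vertex $z$ in the order of Section 4. Form two *hub anchors* from $(s,t)$, one with $z$ as an extra inner pin and one with $z$ as an extra outer pin.

Fix a pivot $h$ and abbreviate $\mathcal X_\alpha=\mathcal X_\alpha(h)$. Let $\mathcal A_h$ be the set of hub anchors that have a $k$-tight set with pivot $h$. Write $\alpha\prec\beta$ if every member of $\mathcal X_\beta$ contains $A_\alpha$ and every member of $\mathcal X_\alpha$ avoids $B_\beta$.

**Lemma 5.4.** $\mathcal A_h$ can be partitioned into few sequences $\alpha_1\prec\alpha_2\prec\cdots$, called *chains*.

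*Proof.* By [GM60] it suffices to bound the size of a family in which no two anchors are related by $\prec$. At the cost of a factor two and a square root, we may assume two things. The pin $z$ is inner in all the anchors or outer in all of them. The vertices $z_\alpha$ are all distinct or all equal.

For each role $p\in\{s,t,z\}$, draw a *$p$-arrow* from $\alpha$ to $\beta$ when

- $p$ is inner and $p_\alpha$ lies in every member of $\mathcal X_\beta$, or
- $p$ is outer and $p_\beta$ lies in no member of $\mathcal X_\alpha$.

Then $\alpha\prec\beta$ means that all three arrows go from $\alpha$ to $\beta$. By Lemma 5.2, any three anchors span an arrow of each role. Since $R(3,3,3)=17$, any 17 anchors include two joined by arrows of all three roles.

These two anchors are unrelated, so an inner arrow and an outer arrow between them point in opposite directions. We can therefore name them $\alpha,\beta$ so that every member of $\mathcal X_\beta$ contains a certain inner pin of $\alpha$ and misses a certain outer pin of $\alpha$. We say that $\beta$ *splits* $\alpha$. If all $z_\alpha$ are equal, the $z$-arrows go both ways, so the two pins can be taken to be $s_\alpha,t_\alpha$. In that case we make this part of the definition of splitting.

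By Turán's bound it suffices to show that each $\beta$ splits few anchors. Let $X\in\mathcal K$ be the $(A_\beta\cup\{h\},B_\beta\cup\{\rho\})$-mincut. Then $X\in\mathcal X_\beta$ and $c(X)\le\lambda_\beta+k$. Suppose $\beta$ splits $\alpha$.

*All $z_\alpha$ are distinct.* With $j$ as in (4) for $\alpha$, any two pins of $\alpha$ have mincut value at least $\lambda_\alpha-jk$. Lemma 2.2(b) gives $\lambda(s_\beta,s_\alpha)\ge\lambda_\alpha-(j+1)k$. So $z_\alpha$ is a leader of $s_\beta$, and there are at most $J$ such $\alpha$.

*All $z_\alpha$ equal $z$.* Suppose $\lambda_\beta>\lambda_\alpha+(J+3)k$. Then no member of $\mathcal X_\alpha$ separates two of $s_\beta,t_\beta,z$. This gives $\alpha\prec\beta$ if $z$ is outer and $\beta\prec\alpha$ if $z$ is inner, a contradiction. Hence $\lambda_\alpha\ge c(X)-(J+4)k$. As $X$ separates $s_\alpha$ from $t_\alpha$, Theorem 4.2(3) leaves few possible hubs for this pair.

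Finally, at most two anchors of the family have the same $t_\alpha$. Among three such anchors the $t$-arrows and $z$-arrows go both ways, and an $s$-arrow would relate two of them. The same holds for $s_\alpha$. So each hub accounts for at most four anchors. ∎

### 5.3 Storing a Chain

Let $\mathrm{Reg}(h)$ be the set of vertices of $H$ that lie in a tight set with pivot $h$. For $\alpha\in\mathcal A_h$, let $\mathcal F_\alpha$ be the family of sets that contain $A_\alpha\cup\{h\}$ and avoid $B_\alpha$, $\rho$, and all vertices before $h$ in the pivot order. Put $F_\alpha=\min_{\mathcal F_\alpha}c$, so $\lambda_\alpha\le F_\alpha\le\lambda_\alpha+k$. Define
$$D_\alpha(x,y)=\min\big(\{k\}\cup\{c(X)-F_\alpha:\ X\in\mathcal F_\alpha\text{ separates }x,y\}\big).$$
For all $x,y,u\in V$,
$$D_\alpha(x,y)\ge\min\{D_\alpha(x,u),D_\alpha(u,y)\}.\tag{5}$$
Fix a chain and write $D_i$ for $D_{\alpha_i}$.

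**Lemma 5.5.** For each $x\in V$, the chain can be divided into $O(k/\delta)$ intervals, the *phases* of $x$, with the following property. If $i,j$ share a phase of $x$ and share a phase of $y$, then $|D_i(x,y)-D_j(x,y)|\le\delta$.

*Proof.* Let $\varphi_x(X)=k\cdot[x\notin X]$ and $\psi_y(X)=k\cdot[y\in X]$. Use Lemma 2.3 with $f=c$, and write $m_i$ for $m_{\mathcal F_{\alpha_i}}$. Each minimizer in that lemma has capacity at most $F_{\alpha_i}+2k$, so it belongs to $\mathcal X_{\alpha_i}$. Thus $\alpha_i\prec\alpha_{i+1}$ supplies the hypothesis for consecutive anchors.

It follows that $m_i(\varphi_x)$ and $m_i(\psi_x)$ are monotone in $i$, with values in $[0,k]$. Let a phase be a maximal interval on which $\lfloor m_i(\varphi_x)/\delta\rfloor$ and $\lfloor m_i(\psi_x)/\delta\rfloor$ are constant. Summing the last inequality of Lemma 2.3 from $i$ to $j$ shows that $m_i(\varphi_x+\psi_y)$ and $m_j(\varphi_x+\psi_y)$ differ by at most $\delta$. Finally, $D_i(x,y)=\min\{k,\,m_i(\varphi_x+\psi_y),\,m_i(\varphi_y+\psi_x)\}$. ∎

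**Lemma 5.6.** For any $U\subseteq V$, a structure of size $\tilde O(|U|)$ reports $D_i(x,y)$ within $O(\delta\log n)$, for all $i$ and all $x,y\in U$, in $\tilde O(1)$ time.

*Proof.* Divide every phase of $x$ into $O(\log n)$ dyadic intervals. Call $x$ *new* at these intervals and *old* at their proper dyadic subintervals. For each dyadic interval $I$ with a new vertex, choose $j\in I$ and store two things.

- A maximum spanning tree of the new vertices under $D_j$. By (5), its path minima equal $D_j$.
- For each new $x$, an old vertex $u$ maximizing $D_j(x,u)$, if one exists, together with this value.

Given $i,x,y$, find the intervals containing $i$ at which $x$ and $y$ are new. If they coincide, use the tree. Otherwise suppose the interval of $x$ is smaller, so $y$ is old there. By (5) and the choice of $u$,
$$D_j(x,y)=\min\{D_j(x,u),D_j(u,y)\}.$$
Return the minimum of the stored value and a recursive estimate of $D_i(u,y)$. By Lemma 5.5 each step adds error at most $2\delta$. Each step also enlarges one of the two intervals, so there are $O(\log n)$ steps. ∎

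*Proof of Theorem 5.1.* For every pivot $h$, store its chains, the values $F_\alpha$, and the structure of Lemma 5.6 for each chain with $U=\mathrm{Reg}(h)\cup\{\rho\}$. With each vertex of $H$ and each $e=xy\in E_H$, store its pivots from Lemma 5.3. For each chain of a pivot of $e$, store $D_i(x,y)$ within $\delta$ as a step function with $O(k/\delta)$ steps.

There are $\tilde O(|H|)$ hub anchors. By Lemma 5.3(1), each anchor belongs to $O(\log^2n)$ sets $\mathcal A_h$ and each vertex to $O(\log^2n)$ sets $\mathrm{Reg}(h)$. Lemma 5.4 now gives the space bound.

On a query with $e=xy$, go through the pivots $h$ of $e$ if $e\in E_H$, and through those of $x$ and $y$ otherwise. In the latter case, replace an endpoint outside $\mathrm{Reg}(h)$ by $\rho$. Return the minimum of $\lambda(s,t)$ and the estimates of $F_\alpha+D_\alpha(x,y)-k$, over the at most four anchors $\alpha\in\mathcal A_h$ formed from $\{s,t\}$.

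We check that this minimum equals $\lambda_e(s,t)$ when $D_\alpha$ is exact. A term below $\lambda(s,t)$ equals $c(X)-k$ for some $X\in\mathcal F_\alpha$ separating the two arguments of $D_\alpha$. This $X$ is tight with pivot $h$, so it avoids $H\setminus\mathrm{Reg}(h)$. Hence it cuts $e$, and the term is at least $\lambda_e(s,t)$.

Conversely, suppose $\lambda_e(s,t)<\lambda(s,t)$, and take an $s,t$-mincut of $G_e$ avoiding $\rho$. It cuts $e$ and has capacity below $\lambda(s,t)+k$ in $G$. So its pivot is examined, and it belongs to $\mathcal F_\alpha$ for one of the four anchors. ∎

## 6 The Effect of an Edge on Other Blocks

**Theorem 6.1.** There is a shared structure of size $\tilde O(n)$, and for each active edge $e$ a record of size $\tilde O(1)$ that lists few blocks. For every hub pair $\{s,t\}$ not contained in a listed block, they give $\lambda_e(s,t)$ within $O(\delta)$ in $\tilde O(1)$ time.

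The shared structure consists of the cluster hierarchy and the trees $T_W$, with ancestor and path-minimum queries. Write $c_W$ and $\lambda_W$ for the cut function and mincut values of $G[W]$.

### 6.1 Replacing the Outside by a Constant

**Lemma 6.2.** Let $W$ contain no endpoint of $e$, let $c(W)\le K$ with $K\ge\delta$, and let $T$ be a Gomory-Hu tree of $G[W]$. One can mark $O((K/\delta)^3)$ edges of $T$ and assign $\kappa\in[0,\infty]$ to each piece left by deleting them, so that for all $s,t$ in one piece,
$$\lambda_e(s,t)=\min\{\lambda(s,t),\ \lambda_W(s,t)+\kappa\}\pm O(\delta).\tag{6}$$

*Proof.* Put $O=V\setminus W$, and call $w(A,O)$ the *load* of $A\subseteq W$. The edges of $T$ whose two sides both have load above $\delta$ form a subtree with at most $K/\delta$ leaves. Call it the *spine*. If there are no such edges, let the spine be a vertex all of whose branches have load at most $\delta$. In both cases every branch hanging from the spine has load at most $\delta$. Let $p(v)$ be the spine vertex nearest to $v$.

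Mark all spine edges at vertices of spine degree other than two, and then subdivide the remaining paths by load. With $O(K/\delta)$ marks, each piece either has a single spine vertex, or has load at most $\delta$ and a spine path $a_1,\dots,a_r$ of vertices of spine degree two.

*Step 1: useful cuts follow the spine.* Let $s,t$ lie in one piece. Suppose $X\ni s$ avoids $t$ and has $c_e(X)<\lambda(s,t)-\delta$. Since $c_W(X\cap W)\le c_e(X)$, we have:

$(*)$ No $A\subseteq W$ of load at most $\delta$ that separates $s,t$ has $c_W(A)\le c_W(X\cap W)$.

If $p(s)\notin X$, intersect $X$ with the hanging branch containing $s$. By Lemma 2.2(a) in $G[W]$, this contradicts $(*)$. So $p(s)\in X$, and symmetrically $p(t)\notin X$. In particular $\lambda_e(s,t)\ge\lambda(s,t)-\delta$ whenever $p(s)=p(t)$. Pieces with a single spine vertex therefore get $\kappa=\infty$.

Now let $p(s)=a_i$ and $p(t)=a_j$, where by symmetry $i<j$. Suppose $a_l\notin X$ for some $l<i$. Intersect $X$ with the side of $a_la_{l+1}$ containing $s$, and then with the side of $a_{j-1}a_j$ containing $s$. The result lies in the piece, and two applications of Lemma 2.2(a) contradict $(*)$. With the symmetric argument for $t$,
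$$a_1,\dots,a_i\in X,\qquad a_j,\dots,a_r\notin X.\tag{7}$$
Let $\Phi(i,j)$ be the minimum of $c_e$ subject to (7). We have shown $\lambda_e(s,t)\ge\min\{\lambda(s,t)-\delta,\Phi(i,j)\}$.

Conversely, let $X$ attain $\Phi(i,j)$. If it separates $s,t$, then $\lambda_e(s,t)\le\Phi(i,j)$. Otherwise, say $s\notin X$. Removing $X$ from the hanging branch containing $s$ leaves an $s,t$-cut, whose capacity is at most $\Phi(i,j)+\delta$ by Lemma 2.2(a). Hence
$$\lambda_e(s,t)=\min\{\lambda(s,t),\Phi(i,j)\}\pm\delta.\tag{8}$$

*Step 2: fixing the outside.* Let $X_{ij}$ be the inclusion-minimal set attaining $\Phi(i,j)$. By submodularity it grows with $i$ and with $j$. So $w(X_{l,l+1}\cap O,W)\in[0,K]$ is monotone in $l$. Mark $O(K/\delta)$ more edges so that this quantity varies by at most $\delta$ over the edges of each remaining subpath.

Fix such a subpath, and let $P_0\subseteq P_1$ be the sets $X_{l,l+1}\cap O$ for its first and last edges. For $i<j$ on the subpath, $P_0\subseteq X_{ij}\cap O\subseteq P_1$. For $A\subseteq W$ put
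$$\varphi(A)=w(W\setminus A,P_0),\qquad\psi(A)=w(A,O\setminus P_0).$$
If $P_0\subseteq P\subseteq P_1$, then $c_e(A\cup P)$ is within $\delta$ of $(c_W+\varphi+\psi)(A)$ plus the capacity of $P$ in $G_e[O]$. Let $\gamma\ge0$ be the minimum of this last capacity over such $P$.

The minimum of $c_W$ subject to (7) is $\lambda_W(a_i,a_j)$, attained by a tree cut. Use the notation of Lemma 2.3 with $f=c_W$ and the family given by (7). Then
$$\Phi(i,j)=\lambda_W(a_i,a_j)+\gamma+m_{ij}(\varphi+\psi)\pm\delta.$$

*Step 3: fixing the offset.* By Lemma 2.3, $m_{ij}(\varphi)$ and $m_{ij}(\psi)$ are monotone in $(i,j)$, with values in $[0,K]$. Mark $O(K/\delta)$ more edges of the subpath so that both vary by at most $\delta$ over the pairs $(l,l+1)$ of each remaining part. Every $(i,j)$ in a part lies between its first and last such pairs. By Lemma 2.3 again, $m_{ij}(\varphi+\psi)$ is within $\delta$ of its value at the first pair. Let $\kappa$ be that value plus $\gamma$.

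Together with (8), this proves (6) with $\lambda_W(p(s),p(t))$ in place of $\lambda_W(s,t)$. If these two values differ, the lightest edge on the $s$–$t$ path of $T$ is off the spine. Then $\lambda(s,t)\le\lambda_W(s,t)+\delta$, so the replacement changes the minimum in (6) by at most $\delta$. ∎

### 6.2 Locating the Affected Pairs

Fix an active edge $e=xy$. A pair is *affected* if $\lambda_e(s,t)\le\lambda(s,t)-\delta$. A vertex $v$ is *live* if $\lambda(v,x)\ge\delta$.

Both vertices of an affected pair are live. Otherwise some $A\ni s$ avoiding $x$ has $c(A)<\delta$. It contains $t$ and avoids $y$. Intersecting $A$ with an $s,t$-mincut of $G_e$ gives an $s,t$-cut that does not cut $e$ and has capacity below $\lambda_e(s,t)+\delta\le\lambda(s,t)$, a contradiction.

Given a parameter $K$, call a cluster *small* if its capacity is at most $qK$. Let $\mathcal P$ be the small clusters containing $x$ or $y$. They divide $V$ into $O(\log n)$ *cells*. Let $\mathcal W$ be the maximal small clusters containing neither endpoint.

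**Lemma 6.3.** If $c(X)\le K$ and $Q$ is a cell, then at most $qK/\delta$ members of $\mathcal W$ cover the live vertices of $Q\cap X$, or those of $Q\setminus X$.

*Proof.* Write $X$ as in Theorem 2.5. All clusters used are small, and those from $\mathcal P$ do not split $Q$. Any other cluster used that contains a live vertex has capacity at least $\delta$. So there are at most $qK/\delta$ of these, and each lies in a member of $\mathcal W$. The live vertices of $Q$ outside them are all on the same side of $X$. ∎

*Proof of Theorem 6.1.* Call a pair *light* if $\lambda(s,t)<K_1$ and *heavy* otherwise. The record has a part for each kind. For the affected pairs we fix nested mincuts of $G_e$, as in Section 2.

**Light pairs.** Take $K=2K_1$, which bounds the capacity in $G$ of the nested cuts for light pairs. Fix a cell $Q$. Take the largest of these cuts for which the first alternative of Lemma 6.3 holds, and the smallest for which the second holds. List the clusters in their two covers. By nestedness, the list covers one side of every such cut on the live vertices of $Q$. Do this for all cells. Every affected light pair is then separated by a member of $\mathcal P$, separated by a listed cluster, or contained in a listed cluster.

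For each listed $W$, contract the edges of $T_W$ of weight at least $K_1$, identify the same vertices in $G$, and apply Lemma 6.2. The contraction preserves all values below $K_1$ of $\lambda$, $\lambda_e$ and $\lambda_W$, so (6) holds for light pairs. Store the marks and constants.

The members of $\mathcal P$, the listed clusters, and the sides of the marked edges are few sets in $\mathcal K$, each of capacity at most $K_2$. Call $u$ *exceptional* if one of them separates a hub pair with hub $u$. By Theorem 4.2(3), few vertices are exceptional.

For each exceptional $u$ and each positive multiple $\tau\le K_1+\delta$ of $\delta$, store the two sets of Lemma 2.6 for $e,u,\tau$, with their values under $c_e$. Represent each set by Theorem 2.5, keeping only the few clusters of capacity at least $\delta$. The omitted clusters separate no hub pair.

A light hub pair with hub $u$ is answered as follows.

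- If $u$ is exceptional, return the minimum of $\lambda(s,t)$ and the values of the stored sets separating the pair. Taking the least $\tau$ above $\lambda_e(s,t)$ shows that the error is at most $\delta$.
- Otherwise, if the pair lies in a listed cluster, it lies in one piece. Use (6).
- Otherwise the pair is not affected. Return $\lambda(s,t)$.

**Heavy pairs.** Take $K=3K_0$. No small cluster separates a heavy pair, and each heavy pair lies in a block. In each cell $Q$, choose a maximal family of affected heavy pairs such that no two share a block or a member of $\mathcal W$. Let $r$ be its size. We show that $r$ is few, assuming $r\ge8$.

It suffices to find a set $X$ with $c(X)\le3K_0$ such that $X$ and its complement each meet at least $r/4-2$ of the pairs. Each member of $\mathcal W$ meets at most one pair, so Lemma 6.3 then gives $r/4-2\le qK/\delta$.

Contract the blocks in a Gomory-Hu tree of $G$, and choose a node all of whose branches contain at most $r/2$ pairs. Each branch has capacity below $K_0$. If some branch contains at least $r/4$ pairs, take it as $X$.

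Otherwise number the pairs so that their fixed mincuts satisfy $X_1\subseteq\dots\subseteq X_r$. For some $i\in\{\lfloor r/2\rfloor,\lfloor r/2\rfloor+1\}$, pair $i$ lies in a branch $A$. Put $X=X_i\setminus A$. The set $X_i\cap A$ separates pair $i$, so $c(X_i\cap A)\ge c(X_i)-k$. Therefore
$$c(X)\le c(X_i)+2c(A)-c(X_i\cap A)\le 3K_0.$$
The set $X$ meets every earlier pair outside $A$, and its complement meets every later pair, as required.

List the blocks and the members of $\mathcal W$ that contain the chosen pairs. By maximality, every affected heavy pair lies in one of them. Apply Lemma 6.2 to each listed cluster, and also list the blocks of the endpoints of all marked edges.

Consider a heavy pair in an unlisted block. If it lies in a listed cluster $W$, then $\lambda_W(s,t)\ge K_1-c(W)\ge K_0$. Its path in $T_W$ thus stays in its block and has no marked edge, so (6) applies. Otherwise the pair is not affected, and we return $\lambda(s,t)$. ∎

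## 7 Sensitivity Oracle for the Failure of a Weighted Edge

*Proof of Theorem 1.2.* First keep $k,\delta$ fixed. Call an active edge $xy$ *weak* if $\lambda(x,y)<K_0+k$. Each weak edge is cut by one of at most $n-1$ Gomory-Hu cuts of capacity below $K_0+k$. So there are $O(nJ)$ weak edges.

Store the hub lists, and the record of Theorem 6.1 for every weak edge. For each block $H$, store the structure of Theorem 5.1, where $E_H$ consists of the weak edges that list $H$. The total space is $\tilde O(n)$. For a weak edge these structures cover every hub pair.

Suppose $e=xy$ is active but not weak, and $\lambda_e(s,t)<\lambda(s,t)$. Some cut of capacity below $\lambda(s,t)+k$ separates both $s,t$ and $x,y$. Hence $\lambda(s,t)\ge K_0$, and Lemma 2.2(b) gives $\lambda(s,x)\ge K_0$. All four vertices thus lie in one block, and Theorem 5.1 applies. For hub pairs not contained in the block of $x$ we return $\lambda(s,t)$.

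So every hub pair can be estimated within $O(\delta\log n)$. For general $s,t$, maximize the smaller of the estimates of $\lambda_e(s,u)$ and $\lambda_e(t,u)$ over the common hubs $u$, counting each vertex as its own hub. Return $0$ if there is none. The true minimum never exceeds $\lambda_e(s,t)$. By Theorem 4.2(4), the total error is $O(\delta\log n)$.

Now choose $O(\varepsilon^{-1}\log n)$ integer values $k$ such that every possible $\Delta$ has one with $k\le\Delta\le(1+\varepsilon/2)k$. Build the structure for each, with $\delta=\Theta(\varepsilon k/\log n)$ small enough to give error at most $\varepsilon k/2$. Replacing $\Delta$ by $k$ changes the answer by at most another $\varepsilon k/2$.

All relations in the construction can be tested by polynomially many maxflow computations, and the path partition of [GM60] is constructive. We resample the order until Theorem 4.2 holds. The expected construction time is polynomial, and every query is answered within the stated error. ∎

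*Proof of Theorem 1.5.* For item 1, estimate all $\tilde O(n)$ hub pairs. Add a spanning tree of zero-weight edges and take a maximum spanning tree of the resulting graph. The smallest true value on any $s$–$t$ path is at most $\lambda_e(s,t)$, and Theorem 4.2(4) supplies a path that nearly attains it.

For item 2, let $g$ be the tolerance and assume $\varepsilon\le1/4$. A decrease by $\Delta$ lowers $\lambda(s,t)$ by $\Delta-\min\{\Delta,g\}$, so one query estimates $\min\{\Delta,g\}$ within $\varepsilon\Delta$. Try $\Delta=1,2,4,\dots$, capped at $w(e)$. Stop when the estimate is at most $\Delta/2$ or when $\Delta=w(e)$. Then $g\le\Delta$. If $\Delta=1$, rounding gives $g$. Otherwise the previous test shows $g\ge\Delta/8$, so the error is at most $8\varepsilon g$. Rescale $\varepsilon$. ∎

## 8 Space Lower Bound

*Proof of Theorem 1.4.* We encode a matrix $M\in\{0,1\}^{r\times r}$ in a graph with vertices $t_0,\dots,t_{r+1}$ and $x_1,\dots,x_r$. Join $x_i$ to $t_0$ with weight $r+1$, to $t_j$ with weight $1$ if $M_{ij}=1$, and to $t_{r+1}$ by an edge $e_i$ of weight $\Delta=2r+2$. For $0\le j\le r$, put
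$$b_{ij}=r+1+\sum_{l\le j}M_{il},$$
and join $t_j$ to $t_{j+1}$ with weight $10r^2-\sum_ib_{ij}\ge7r^2$.

Consider the cuts that put exactly $t_0,\dots,t_j$ from the path on the left. Placing $x_i$ on the right costs $b_{ij}<\Delta$, which is optimal, so the best such cut has capacity $10r^2$. Every other $t_j,t_{j+1}$-cut crosses two path edges and costs at least $14r^2$.

After $e_i$ is deleted, it is cheaper to place $x_i$ on the left, at cost $\sum_{l>j}M_{il}$. So $\lambda(t_j,t_{j+1})$ drops by
$$d_{ij}=b_{ij}-\sum_{l>j}M_{il},\qquad\text{where}\quad d_{ij}-d_{i,j-1}=2M_{ij}.$$
These queries are valid for every $M$, and answers with error below $1/2$ determine $M$.

Joining $\lfloor n/(2r+2)\rfloor$ independent copies by bridges encodes $\Omega(nr)$ bits. Choose the largest $r$ with $2r+2\le n$ and $\varepsilon(2r+2)<1/2$ for the first claim, and the largest with $2r+2\le D$ for the second. ∎

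## 9 Conclusion and Future Works

Near-linear space suffices to describe the effect of any weighted edge failure on all mincut values, up to a small fraction of the lost capacity. The restriction to one edge is necessary: two unit failures already require $\Omega(n^2)$ bits for a single pair [Bha25].

**Weighted insertions.** Our proofs use that the changed edge is present in $G$ with weight at least $\Delta$. They do not cover capacity increases, where exact values need quadratic space [BGK22]. Is error $\varepsilon\Delta$ achievable there in near-linear space?

**The tradeoff and the construction time.** We have not optimized the exponents, and they are far from the $\Omega(n/\varepsilon)$ lower bound. It is also open whether the oracle can be built in almost-linear time.

## A Missing Proofs

*Proof of Lemma 2.2.* For (a), the set $X\cup Y$ separates $d$ from $a$, so $c(X\cup Y)\ge c(Y)$. Now apply submodularity.

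For (b), assume $p\ne s$ and let $Y\ni p$ be a $p,s$-mincut. If $Y$ separates $p,p'$, we are done. If it separates $s,t$, then $c(Y)\ge c(X)-b\ge\lambda(p,p')-b$. Otherwise $X\cap Y$ separates $p,p'$ and $X\cup Y$ separates $s,t$. Submodularity then gives $c(Y)\ge\lambda(p,p')+\lambda(s,t)-c(X)\ge\lambda(p,p')-b$. ∎

*Proof of Lemma 2.3.* Let $X$ minimize $f+\varphi+\psi$ on $\mathcal A$, and let $Y$ minimize $f+\psi$ on $\mathcal B$. Since $f+\psi$ is submodular and $\varphi(X)\ge\varphi(X\cup Y)$,
$$(f+\varphi+\psi)(X)+(f+\psi)(Y)\ge(f+\psi)(X\cap Y)+(f+\varphi+\psi)(X\cup Y).$$
Hence $m_{\mathcal A}(\varphi+\psi)+m_{\mathcal B}(\psi)\ge m_{\mathcal A}(\psi)+m_{\mathcal B}(\varphi+\psi)$, which is the upper bound.

Next let $X$ minimize $f+\varphi$ on $\mathcal A$, and let $Y$ minimize $f+\varphi+\psi$ on $\mathcal B$. Using $\psi(Y)\ge\psi(X\cap Y)$ in the same way gives $m_{\mathcal A}(\varphi)+m_{\mathcal B}(\varphi+\psi)\ge m_{\mathcal A}(\varphi+\psi)+m_{\mathcal B}(\varphi)$, which is the lower bound.

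The two monotonicity claims follow from the first argument with $\psi=0$ and the second with $\varphi=0$. ∎
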